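# Onset of like-charge attraction with counterions only: Exact large-distance pressure for the 2D cylinder geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ counterions on a cylinder of circumference $W$ and length $d$ whose end-circles carry like charges. Exact data for $N\le 8$ led Šamaj to conjecture that, in the thermodynamic limit, the walls start to attract at a coupling $\Gamma$ between 2 and 4. We prove that such an onset exists and locate it for large distances. For every real $0<\Gamma<4$ and all positive wall charge densities, the pressure in the thermodynamic limit satisfies $d^2\beta P\to\pi(8-3\Gamma)(6-\Gamma)/(48\Gamma)$ as $d\to\infty$. Distant walls therefore repel for $\Gamma<8/3$ and attract for $8/3<\Gamma<4$. We also obtain the limiting density profile. The proof separates the potential into a Gaussian field produced by the walls and the field of a plasma on the pseudosphere, whose Gibbs state is shown to be unique. No screening hypothesis is made. For fixed $N$ we find the sign of the large-distance pressure at every $\Gamma>0$. With integer wall charges the threshold is then $\Gamma=2$, so the limits $N\to\infty$ and $d\to\infty$ give opposite signs for $2<\Gamma<8/3$, depending on their order.

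## 1 Introduction

Two like-charged walls neutralized by mobile counterions repel in the Poisson-Boltzmann (PB) theory, but correlations can reverse the force [12]. In two dimensions (2D) the Coulomb potential is logarithmic, and the strength of correlations is set by the coupling constant $\Gamma=\beta e^2/\varepsilon$.

For two infinite lines at a large distance $d$, the pressure is known in two cases. The PB limit $\Gamma\to0$ gives $\beta P\sim\pi/(\Gamma d^2)$, and the free-fermion point $\Gamma=2$ gives $\beta P\sim\pi/(12d^2)$ [17, 18]. Both are repulsive. Strong-coupling expansions show attraction at short distances but leave the large-distance sign open [17].

Šamaj [16] placed the lines, with charge densities $\sigma e$ and $\sigma'e$, on a cylinder of circumference $W$. He computed the pressure $P_N$ at $\Gamma=4$ and $6$ for $N\le8$ counterions and found it negative at large $d$ exactly when both walls are charged. He inferred that attraction survives in the thermodynamic limit and begins between $\Gamma=2$ and $4$. Our main result settles the large-distance behavior in this interval.

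**Theorem 1.** *Let $0<\Gamma<4$ and $\sigma,\sigma'>0$. If $d\to\infty$ and $W/d\to\infty$, then*
$$d^2\beta P_N\to\frac{\pi(8-3\Gamma)(6-\Gamma)}{48\,\Gamma},\tag{1.1}$$
*and the counterion density satisfies*
$$d^2n(td)\to\frac{\pi(4-\Gamma)}{4\Gamma\sin^2\pi t},\qquad 0<t<1.\tag{1.2}$$

The two rates of divergence are arbitrary, so $W\to\infty$ may be taken first. The pressure is positive when $\sigma'=0$ [16]. Hence, for $8/3<\Gamma<4$, distant infinite walls attract if and only if both are charged.

The second result extends the finite-$N$ observations of [16] to all particle numbers and couplings.

**Theorem 2.** *Fix $\Gamma>0$, $W$ and $\sigma,\sigma'>0$, with $N=(\sigma+\sigma')W\ge2$. If $\sigma W$ is an integer, then for all large $d$ the pressure is negative when $\Gamma>2$ and positive when $\Gamma\le2$. Otherwise $\beta P_N\to-\pi\Gamma\,{\rm dist}(\sigma W,\mathbb Z)^2/W^2$ as $d\to\infty$.*

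The amplitude (1.1) equals $-\pi c/24$ with $c=1-3(4-\Gamma)^2/(2\Gamma)$, which is the form expected of a conformal theory on a strip [1, 2]. Formal links between the Coulomb gas and conformal field theory are well known [21]. For a gas in a hard container without background, the shape dependence of the free energy was established at $\Gamma=2$ by Johansson and Viklund [9].

Li [13] recently predicted corner corrections governed by the same $c$ for $\Gamma\le4$. That prediction splits the energy into a wall part and a Dirichlet part, assumes that they decouple, and treats them approximately. We use the same splitting, prove the decoupling, and replace the approximations by limit and uniqueness theorems.

Our main tool is a covariance inequality in the spirit of Helffer and Sjöstrand [5]. It rests on a Bochner-type identity for birth-and-death dynamics [3]. Positive definiteness of one minus the pair Boltzmann factor was exploited in that setting in [10]. We choose rates for which only the square root of the Boltzmann factor enters, and this gives the range $\Gamma<4$.

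The paper is organized in the following way. Sect. 2 defines the model and gives two sum rules. The covariance inequalities are derived in Sect. 3. Sect. 4 maps the large-distance limit onto a plasma on the pseudosphere, and Sect. 5 proves that its state is unique. The two theorems are deduced in Sect. 6, and Sect. 7 concludes.

## 2 General formalism for cylinder geometry

### 2.1 Cylinder geometry

The particles have positions $z_j=x_j+iy_j$, with $0\le x_j\le d$ and $y_j$ taken modulo $W$. Their number is $N=(\sigma+\sigma')W$ and their Boltzmann factor is [16]
$$e^{-\pi\Gamma\sigma'^2Wd}\prod_je^{-\pi\Gamma(\sigma-\sigma')x_j}\prod_{j<k}\Big|2\sinh\frac{\pi(z_j-z_k)}W\Big|^\Gamma .\tag{2.1}$$
With $Z_N$ the partition function, the pressure is given by the contact-value theorem
$$\beta P_N=W^{-1}\partial_d\ln Z_N=n(0)-\pi\Gamma\sigma^2=n(d)-\pi\Gamma\sigma'^2.\tag{2.2}$$

On the whole infinite cylinder we define the potential
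$$h(z)=-\pi(\sigma-\sigma')x+\sum_j\ln\Big|2\sinh\frac{\pi(z-z_j)}W\Big|.$$
We write $h_j$ when particle $j$ is omitted. The mean $\bar h(x)=\langle h(z)\rangle$ satisfies $\bar h''=2\pi n$ between the walls. Its slope is $-2\pi\sigma$ for $x\le0$ and $2\pi\sigma'$ for $x\ge d$.

The density $n(x)$ is a weighted integral of $e^{\Gamma h_N(z)}$ over the other $N-1$ particles. We use this formula to extend $n$ to all real $x$, although integrals against $n$ always run between the walls. An average of log-subharmonic functions is log-subharmonic, so $\ln n$ is convex. Its slopes at $\pm\infty$ then give $|(\ln n)'|\le2\pi\Gamma(\sigma+\sigma')$.

### 2.2 Sum rules

Put $\partial=(\partial_x-i\partial_y)/2$ and introduce the meromorphic functions
$$E=2\partial h,\qquad T=E^2+\partial E .$$
The double poles cancel in $T$. Thus $T$ is locally integrable, and $\bar\partial T=4\pi\sum_j\partial h_j(z_j)\,\delta_{z_j}$.

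Let $v=v_x+iv_y$ be a smooth compactly supported vector field tangent to the walls. Integration by parts gives, for an observable $J$,
$$\Big\langle\sum_jv(z_j)\cdot\nabla_jJ\Big\rangle=-\langle JS_v\rangle,\qquad S_v=\sum_j{\rm div}\,v(z_j)-\frac\Gamma{2\pi}{\rm Re}\int T\,\bar\partial v\,d^2z.\tag{2.3}$$
This is the loop equation of random matrix theory [8, 21].

Differentiating the density gives $n'=(\Gamma/4\pi)\,{\rm Re}\langle T\rangle'$ between the walls. For $x\le0$, the $y$-average of $T$ equals its limit $4\pi^2\sigma^2$ at $x=-\infty$. With (2.2) we obtain
$$\beta P_N=n(x)-\frac\Gamma{4\pi}{\rm Re}\langle T(z)\rangle,\qquad 0<x<d.\tag{2.4}$$

## 3 Covariance inequalities

Until Sect. 6.2 we assume $0<\Gamma<4$ and put $\alpha=2-\Gamma/2>0$. Positive constants $c,C$ may depend on $\Gamma$, on $\sigma'/\sigma$ and on fixed cutoff functions. A *mollifier* is a smooth radial probability density with compact support.

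### 3.1 Repulsive gases

Consider a grand-canonical gas on a compact metric space, with finite activity measure $\lambda$ and pair Boltzmann factor $q(z,w)^2$. Here $q$ is continuous and symmetric, takes values in $[0,1]$, and vanishes exactly on the diagonal. For a function $J$ of the configuration $X$, let $DJ$ denote the function $u\mapsto D_uJ=J(X\cup u)-J(X)$.

For a positive semidefinite kernel $\mathcal K$, put $\mathcal K[\mu]=\iint\mathcal K\,d\mu\,d\bar\mu$. Let $\|f\|_{\mathcal K}$ be the least constant such that $|\mu(f)|\le\|f\|_{\mathcal K}\,\mathcal K[\mu]^{1/2}$ for all finitely supported $\mu$.

Suppose that, for a continuous weight $\rho>0$, the kernel
$$\mathcal K_\rho(z,w)=\tfrac12[\rho(z)+\rho(w)]\,[1-q(z,w)]$$
is positive semidefinite. We claim that, for every $\lambda$ and all continuous $J,J'$,
$$|{\rm Cov}(J,J')|\le\sup_X\|\rho\,DJ\|_{\mathcal K_\rho}\ \sup_X\|DJ'\|_{\mathcal K_\rho}.\tag{3.1}$$
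For $\rho=1$ and $J=\sum_jf(z_j)$ we claim moreover that
$${\rm Var}\,J\le\tfrac12\|f\|_{\mathcal K_1}^2,\qquad\langle e^{J-\langle J\rangle}\rangle\le e^{\|f\|_{\mathcal K_1}^2/4}.\tag{3.2}$$

By weak approximation of $\lambda$, it suffices to treat finitely many sites with activities $\lambda_z$. Put $b(z,X)=\prod_{w\in X}q(z,w)$. Create particles at rate $\lambda_zb(z,X)$ and remove them at rate $1/b(z,X\setminus z)$. This chain is reversible and irreducible. Hence there is a function $\Psi(X)$ such that
$$\mu_+(z)=\lambda_zb(z,X)D_z\Psi(X),\qquad\mu_-(z)=1_{z\in X}\frac{D_z\Psi(X\setminus z)}{b(z,X\setminus z)}$$
and $\mu=\mu_--\mu_+$ satisfy $\sum_z\mu(z)=J-\langle J\rangle$. Detailed balance gives
$$\langle J'\mu(z)\rangle=\langle\mu_+(z)D_zJ'\rangle.\tag{3.3}$$

Fix $z\ne w$ and a configuration $Y$ containing neither. Write $A=D_z\Psi(Y)$, $B=D_w\Psi(Y)$, $\kappa=D_zD_w\Psi(Y)$ and $q=q(z,w)$. The four configurations that agree with $Y$ off $\{z,w\}$ contribute to $\langle\mu(z)\mu(w)\rangle$ the factor ${\rm Prob}(Y)\lambda_z\lambda_wb(z,Y)b(w,Y)$ times
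$$AB+(A+\kappa)(B+\kappa)-qA(B+\kappa)-qB(A+\kappa)=(1-q)[AB+(A+\kappa)(B+\kappa)]+q\kappa^2.$$
Therefore
$$\langle\mu(z)\mu(w)\rangle\ge(1-q)\langle\mu_+(z)\mu_+(w)+\mu_-(z)\mu_-(w)\rangle .$$
For $z=w$ this is an equality. Multiplying by $[\rho(z)+\rho(w)]/2$, summing, and using (3.3), we get
$$\langle\mathcal K_\rho[\mu_+]+\mathcal K_\rho[\mu_-]\rangle\le\langle\mu_+(\rho DJ)\rangle .$$

It follows that $\langle\mathcal K_\rho[\mu_+]\rangle\le\sup\|\rho DJ\|^2_{\mathcal K_\rho}$. Since ${\rm Cov}(J,J')=\langle\mu_+(DJ')\rangle$, this proves (3.1).

For a linear statistic, ${\rm Var}\,J=\langle\mu_+(f)\rangle=\langle\mu_-(f)\rangle$. Using both terms gives $2({\rm Var}\,J)^2\le\|f\|^2_{\mathcal K_1}{\rm Var}\,J$. Applying this to the activities $e^{tf}\lambda$ and integrating twice in $t$ completes (3.2).

### 3.2 The canonical gas on the cylinder

The *chart* $(z_0,s)$, with $0<s\le2$ and $W$ large, is the map
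$$\zeta(w)=\frac W{2\pi s}\big(e^{2\pi(w-z_0)/W}-1\big)$$
of the cylinder into the Riemann sphere. Let $[z,w]\le1$ be the chordal distance of the images. Let $\|f\|_\circ$ be the Sobolev norm $H^{1+\Gamma/4}$ on the sphere. Functions given only between the walls may be extended in any way.

With $a=\Gamma/4<1$, the kernel $[z,w]^{2a}$ has, on spherical harmonics of degree $l$, the eigenvalue
$$\int_0^1u^aP_l(1-2u)\,du=\frac{(-a)_l}{(a+1)(a+2)_l}.$$
For $l\ge1$ this is negative and of exact order $l^{-2-2a}$. Choose $q=[z,w]^{2a}/6$. Then $\mathcal K_1-5/6$ is positive semidefinite, $\|1\|_{\mathcal K_1}^2\le6/5$, and $\|f\|_{\mathcal K_1}\le C\|f\|_\circ$.

Up to a constant, $\ln|2\sinh\frac{\pi(z-w)}W|$ equals $\ln[z,w]+g(z)+g(w)$, where $g=\frac12\ln(1+|\zeta|^2)-\pi x/W$. Take the activity between the walls proportional to $e^{\Gamma U}$, with $U=-\pi(\sigma-\sigma')x+(N-1)g$. The $N$-particle sector of this gas is (2.1). We denote averages in the $(N-1)$-particle sector by $\langle\cdot\rangle'$.

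Adjust the activity so that the particle number $\mathcal N$ has mean $N-\frac12$. By (3.2), $\langle(\mathcal N-N)^2\rangle\le\frac35+\frac14$. Hence $\mathcal N=N$ has probability at least $3/20$, and likewise $\mathcal N=N-1$.

We may therefore condition (3.2) on either sector. By Jensen's inequality, the conditioning shifts means by $O(\|f\|_\circ)$. In every chart, then,
$$\langle e^{\Phi(f)}\rangle+\langle e^{\Phi(f)}\rangle'\le Ce^{C\|f\|_\circ^2},\qquad\Phi(f)=\sum_jf(z_j)-\int nf\,d^2z.\tag{3.4}$$

Now $n={\rm const}\,\langle e^{\Gamma\tilde h}\rangle'$, where $\tilde h=U+\sum_{j<N}\ln[\cdot,z_j]$ is subharmonic. Also $\bar h=U+g+\int n(w)\ln[\cdot,w]\,d^2w+{\rm const}$. Let $\eta$ be a mollifier of fixed shape and of radius proportional to $s$. We apply (3.4) to $\eta*\tilde h$, using $\tilde h\le\eta*\tilde h$ for an upper bound and Jensen's inequality for a lower bound. For $|z-z_0|\le2s$ this gives
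$$\ln n\le\Gamma\,\eta*\bar h+k+C,\qquad\eta*\ln n\ge\Gamma\,\eta*\bar h+k-C,\tag{3.5}$$
where the constant $k$ is the same for all such $z$ and $\eta$.

## 4 Large-distance limit

We choose the unit of length so that $d=\pi$. The limit of Theorem 1 becomes $\sigma\to\infty$, $W\to\infty$ with $\sigma'/\sigma$ fixed. Every statement about the left wall has a counterpart at the right wall.

### 4.1 Upper bound on the density

Put $a(x)=n(x)\sin^2x$. We first show that
$$a(x)\le C,\qquad0<x<\pi.\tag{4.1}$$

Suppose that the maximum $a(x_*)$ tends to infinity, and take $s=L\,n(x_*)^{-1/2}$ with $L$ fixed. Then $s=o(\sin x_*)$. Maximality and convexity give $\ln n=\ln n(x_*)+o(1)$ for $|x-x_*|\le s$.

In the chart $(x_*,s)$, use the first inequality of (3.5) with $\eta_1$ supported in $|z|\le s/4$. Use the second with $\eta_2$ supported in $s/2\le|z|\le s$. At $x_*$ we get
$$o(1)\ge\Gamma(\eta_2-\eta_1)*\bar h-C\ge cL^2-C,$$
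which is false for large $L$.

Next put $\Theta=\ln n-\Gamma\bar h$, and let $s\le\pi/2$. On $s/4\le|x|\le3s/2$, convexity of $\ln n$ and (4.1) give $\Theta''\ge-C/s^2$. In the chart $(0,s)$, with a small mollifier, (3.5) gives $\Theta\le k+C$ and $\eta*\Theta\ge k-C$ there. A semiconvex function with these bounds has bounded oscillation and slope $O(1/s)$ on the smaller intervals $s/2\le|x|\le s$. Thus
$$|\Theta(x)-\Theta(-x)|\le C,\qquad|\Theta'(x)|\le C/x,\qquad0<x\le\pi/2.\tag{4.2}$$

Let $b=\bar h'(\pi/2)$. By (4.1) and (4.2), $(\ln n)'=\Gamma b+O(1/\sin x)$. Both $(\ln n)'$ and $b$ are also $O(\sigma)$. Hence, on $[0,\pi]$,
$$\ln n(x)=\ln n(\pi/2)+\Gamma b\,(x-\pi/2)+O(\ln\sigma).$$
If $b<0$, the right half holds at least $\sigma'$ particles per unit length, so $\ln n(\pi/2)\ge-C\ln\sigma$. Then $n(\pi/4)\le C$ forces $|b|\le C\ln\sigma$. The case $b>0$ is symmetric. Therefore, for $0<x\le\pi/2$,
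$$|\bar h'(x)|\le\frac Cx+C\ln\sigma,\qquad\int_0^xn=\sigma+O\Big(\frac1x+\ln\sigma\Big).\tag{4.3}$$

### 4.2 The walls as ideal conductors

Let $s\le\pi/2$ be any scale with $\tau=\sigma s\to\infty$. In this subsection we measure lengths in units of $s$ and use the chart centered at 0. For $0<x\le1$ we have $n\le C/x^2$ and $|\bar h'|\le B/x$, where $B=C(1+s\ln\sigma)$ and $B^2=o(\tau)$.

We need a local bound on $T$. Let $Q$ be a square of side $r$ inside the gas, whose distance from the wall is a large fixed multiple of $r$. Write $E=E_1+\sum_j\theta(z_j)/(z-z_j)$, where the bump $\theta$ equals 1 on $3Q$ and vanishes off $4Q$. Let $\omega$ be supported in $Q$, with $|\omega|+r|\nabla\omega|\le1$.

The double poles cancel, $E_1$ is holomorphic on $3Q$, and the Cauchy transform of $\omega$ is Lipschitz. With $N_{4Q}$ the number of particles in $4Q$, it follows that
$$\Big|\int\omega T\,d^2z\Big|\le C\Big(1+N_{4Q}+\frac1r\int_{2Q}|E_1|\,d^2z\Big)^2.\tag{4.4}$$
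Both $N_{4Q}$ and $rE_1(z)$ are controlled by linear statistics of norm $O(1/r)$ and mean $O(B)$. By (3.4), the right-hand side is $O((B+1/r)^2)$ in every $L^p$, $p<\infty$. For $x<0$ the same bound holds with $E$ replaced by $\delta E=E+2\pi\tau$.

For real $\varphi\in C_c^\infty(\mathbb R)$, take in (2.3)
$$v=i\chi(x)\sum_{k=0}^4\varphi^{(k)}(y)\frac{(-ix)^k}{k!},$$
where $\chi=1$ near 0 and $\chi=0$ for $|x|\ge1/2$. Then $\bar\partial v=O(x^4)$. Moreover $\int{\rm div}\,v\,dy=0$, so $\sum_j{\rm div}\,v(z_j)=O(1)$.

For $x<0$ write $T=4\pi^2\tau^2-4\pi\tau\,\delta E+(\delta E^2+\partial\,\delta E)$, and integrate the first two terms by Stokes' formula. For the remaining terms, on both sides of the wall, use a partition of unity with $O(1/r)$ squares of each dyadic size $r$. They contribute $\sum_rO(r^3(B+1/r)^2)=O(B^2)$. Therefore, in $L^1$,
$$S_v=-\Gamma\tau\,\nu(h)+o(\tau),\tag{4.5}$$
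where $\nu$ is the neutral charge $\varphi'(y)\,dy$ on the wall.

Let $f_\nu(w)=\int\ln|2\sinh\frac{\pi(z-w)}W|\,\nu(dz)$. This function is smooth up to the wall from the inside, and $\nu(h)=\Phi(f_\nu)$. We draw two consequences.

• Take $J=e^{i\Phi(f)}$ with $f$ smooth on the sphere. By (3.4) and (4.3), $\sum_jv\cdot\nabla f(z_j)=-\tau\nu(f)+o(\tau)$ in $L^1$. Hence
$$\Gamma\langle\Phi(f_\nu)e^{i\Phi(f)}\rangle=-i\nu(f)\langle e^{i\Phi(f)}\rangle+o(1).\tag{4.6}$$

• Pin the $N$th particle at $z=-1$. The law $\langle\cdot\rangle_*$ of the others is $\langle\cdot\rangle'$ tilted by a linear statistic of bounded norm, so it obeys (3.4). Since $v$ vanishes near $-1$, (2.3) and (4.5) still hold. With $J=1$ they give $\langle\Phi(f_\nu)\rangle_*+f_\nu(-1)\to0$.

Any weak limit $\mu$ of $\langle\Phi\rangle_*$ is supported in the closed right half-plane together with $\infty$. It satisfies $\mu(f_\nu)=-f_\nu(-1)=-f_\nu(1)$, the relation for an image charge.

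On that half-plane, $f={\rm Re}\,(1+w)^{-1}$ is the potential $f_\nu$ for $\varphi=-y/[\pi(1+y^2)]$. The dyadic piece of $\varphi$ at $|y|\sim L$ has a potential of norm $O(1/L)$ in $H^1$ and $O(1)$ in $H^2$. Its norm $\|\cdot\|_\circ$ is thus $O(L^{\Gamma/4-1})$, which is summable. So $\mu(f)=-f(1)=-1/2$.

The derivative of $\Theta$ at the pinned point is $-\Gamma\langle\Phi(f)\rangle_*+o(1)$. In the original units,
$$\Theta'(-s)=\frac\Gamma{2s}\,[1+o(1)]\qquad\text{whenever }\sigma s\to\infty.\tag{4.7}$$

### 4.3 Lower bound on the density

We show that $a\ge c$ on $[1/\sigma,\pi-1/\sigma]$. By (4.3) and $|(\ln n)'|\le C\sigma$, the function $a$ is bounded below on $[1/\sigma,L/\sigma]$ for every fixed $L$. Suppose that the minimum $a(x_*)$ tends to 0, say with $x_*\le\pi/2$. Then $\sigma x_*\to\infty$ and $a'(x_*)=0$.

By (4.2), $\bar h'(x_*)=O(1/x_*)$. With (4.1) this gives $(\ln a)'=O(1/x)$ for $x\le x_*$. Thus $a\to0$ on $[x_*/L,x_*]$, and there $|\bar h'|\le[C+o(1)]/x_*$ with $C$ independent of $L$. From (4.2) and (4.7),
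$$\ln a(x_*)-\ln a(x_*/L)\ge\alpha\ln L-C-o(1).$$
For large $L$ this contradicts minimality.

So $\ln a=O(1)$. Using (4.2) and (4.7) once more, we get for each fixed $x\in(0,\pi)$
$$\limsup\big|\Gamma\bar h(x)-\Gamma\bar h(\pi/2)+\alpha\ln\sin x\big|\le C,\tag{4.8}$$
with $C$ independent of $x$.

### 4.4 Mapping onto the pseudosphere

The strip $0<x<\pi$ with metric $|dz|/\sin x$ is a pseudosphere (hyperbolic plane). From now on $\Delta$, delta functions and mollifiers refer to this metric, whose area element is $dA=d^2z/\sin^2x$. The Green function and its regular part are
$$G(z,w)=\ln\left|\frac{\sin\frac12(z+\bar w)}{\sin\frac12(z-w)}\right|,\qquad H=G+\ln|z-w|,\qquad H(z,z)=\ln(2\sin x).$$

Fix a mollifier $\eta$ of radius $1/8$. By a *tempered Gibbs state* we mean the law of a random function $\psi$ with the following three properties:
$$\Delta\psi=2\pi\Gamma\sum_j\delta_{z_j}-\alpha,\tag{4.9}$$
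$$\Big\langle\sum_jJ(z_j,\psi_j)\Big\rangle=\int\langle e^{\psi(z)}J(z,\psi)\rangle\,dA(z)\quad\text{for all }J\ge0,\tag{4.10}$$
$$\sup_z\big\langle e^{p|\eta*\psi(z)|}+e^{pN_z}\big\rangle<\infty\quad\text{for all }p>0.\tag{4.11}$$
Here $\psi_j=\psi+\Gamma G(\cdot,z_j)$, and $N_z$ counts the particles within distance 1 of $z$. Such a state describes a one-component plasma on the pseudosphere (cf. [7]) with background density $\alpha/(2\pi\Gamma)$. We now extract one from the counterion gas.

• *The limit.* Use the chart $(0,1)$, in which $\zeta(w)\to w$. By (3.4), $\Phi$ is tight in $H^{-4}$ of the sphere. Pass to a subsequence along which $\Phi$ converges in law, while $n$ and $\bar h-\bar h(\pi/2)$ converge locally uniformly. We denote the limits by $\Phi$, $n$ and $\bar h$.

The bound (3.4) survives in every limiting chart. Inside the strip $\Phi+n$ is a counting measure, so test functions may have logarithmic singularities there. Modulo a constant,
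$$h(z)=\bar h(x)-\Phi(G(z,\cdot))+\Phi(H(z,\cdot)).$$

• *The Gaussian part.* Let $\nu$ be a sum of charges of the type used in (4.5), placed on the two walls. Applying (4.6) to $f+tf_\nu$ and integrating in $t$ gives
$$\langle e^{i\Phi(f+f_\nu)}\rangle=e^{[\nu(f)+\nu(f_\nu)/2]/\Gamma}\langle e^{i\Phi(f)}\rangle .$$
So the variables $\Phi(f_\nu)$ span a Gaussian space, with variance $-\nu(f_\nu)/\Gamma$. The same formula shows that the part of $\Phi$ orthogonal to this space is independent of it.

The function $H(z,\cdot)-H(z',\cdot)$ is the potential of a difference of two harmonic measures on the walls. If $x=x'$, this charge is neutral on each wall and decays exponentially, so the corresponding variable lies in the closed Gaussian space. For general $z,z'$ the charge is still a limit of charges $\nu$ in the energy norm, because a unit charge on a capacitor of length $L$ has energy $O(1/L)$.

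The orthogonal part of $\Phi(H(z,\cdot))$ is thus harmonic and independent of $y$. Modulo a constant,
$$\Phi(H(z,\cdot))=\mathcal G(z)+Vx,$$
where $\mathcal G$ is a centered Gaussian harmonic field with covariance $-H/\Gamma$. The random slope $V$ is the $y$-average of $\partial_x\Phi(H(z,\cdot))$. It is unchanged by translations and by moving one particle.

Put $\psi=\Gamma[\bar h-\Phi(G(z,\cdot))+Vx]+\alpha\ln\sin x$. Then
$$h=\Gamma^{-1}(\psi-\alpha\ln\sin x)+\mathcal G,\qquad\psi\text{ independent of }\mathcal G.\tag{4.12}$$
The field $\psi$ is stationary in $y$ and satisfies (4.9).

To check (4.11), split $\eta*G(z,\cdot)$ into the smeared half-plane Green function of the nearer wall and a remainder. These have bounded norms in the charts $(z,\sin x)$ and $(z,1)$, respectively. The claim follows from (3.4), (4.1) and (4.8).

• *The Gibbs property.* Moving particle $j$ to $w$ multiplies (2.1) by $r=e^{\Gamma[h_j(w)-h_j(z_j)]}$. Hence
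$$\Big\langle\sum_j\int d^2w\,\frac r{1+r}\,J(z_j,w,\Phi-\delta_{z_j})\Big\rangle$$
is unchanged when the first two arguments of $J$ are exchanged. The weight is bounded and continuous for almost every $w$, so this symmetry passes to the limit. It then extends to all measurable $J\ge0$. It also excludes double points, since $w$ is almost never a particle position.

Replace $J$ by $(1+r)J$, and let $J$ depend on the configuration only through $\psi_j$. We may then average $r$ over $\mathcal G$. With $z=z_j$,
$$\ln r=\big[\psi_j-\alpha\ln\sin x+\Gamma\mathcal G-\Gamma H(\cdot,z)\big]_z^w .$$
The last two terms produce the factor $e^{\Gamma[H(z,z)-H(w,w)]/2}$. So the average of $r$ is $e^{\psi_j(w)-\psi_j(z)}\sin^2({\rm Re}\,z)/\sin^2({\rm Re}\,w)$. Consequently
$$\Big\langle\sum_j\int dA(w)\,e^{\psi_j(w)}J(z_j,w,\psi_j)\Big\rangle$$
has the same exchange symmetry.

We now pass from this canonical relation to a grand-canonical one, as in [4]. Choose a bounded, continuous, local $J(z,\psi)$ times the normalized indicator of $1\le{\rm Re}\,w\le2$, $|{\rm Im}\,w|\le L$, and let $L\to\infty$. The ergodic theorem and the decay of $G$ give
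$$\Big\langle\bar c\sum_jJ(z_j,\psi_j)\Big\rangle=\Big\langle\bar a\int e^{\psi(z)}J(z,\psi)\,dA\Big\rangle .$$
Here $\bar c\in(0,\infty)$ and $\bar a$ are the averages of $e^\psi$ and of the particle density over the band. Neither changes when one particle is added.

On the event $\bar a=0$ there are no particles. The circle averages of $\eta*\psi$ would then tend to $-\infty$, contrary to (4.11). So $\bar a>0$ almost surely. We add the constant $\ln(\bar a/\bar c)$ to $\psi$, which yields (4.10). *Conditioned on $|\ln(\bar a/\bar c)|\le L$, for any large $L$, the field $\psi$ is a tempered Gibbs state.*

## 5 Uniqueness of the plasma state on the pseudosphere

We prove that *there is at most one tempered Gibbs state.* We map the strip conformally onto the unit disc. Let $B_t$ be the disc of hyperbolic radius $t$ about 0, and let $\Omega_t=B_t\setminus B_{t-1}$. Let $\|\cdot\|_{p,t}$ be the $L^p$ norm for the normalized area on $\Omega_t$.

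### 5.1 Weighted norms

Define
$$K=\frac{(1-|z|^2)(1-|w|^2)}{|1-z\bar w|^2}=1-e^{-2G},\qquad\rho=\frac{1+|z|^2}{1-|z|^2}.$$
On $\Omega_t$, both $\rho$ and the total area are of order $e^t$. The kernel $K$ is positive semidefinite. For $q=e^{-\Gamma G/2}$ we have $\mathcal K_1=\sum_{m\ge1}a_mK^m$, with $a_m>0$ of exact order $m^{-1-\Gamma/4}$.

The weight $\rho$ is chosen because
$$\tfrac12[\rho(z)+\rho(w)]K=\Pi\equiv1+\sum_{k\ge1}\big[(z\bar w)^k+(\bar zw)^k\big]\tag{5.1}$$
is positive semidefinite. By the Schur product theorem, $\mathcal K_\rho=\Pi\sum_ma_mK^{m-1}\ge c\,\Pi\,(1+\mathcal K_1)$ as kernels.

Put $|f|_p^2=\int\rho^p(|f|^2+|\Delta f|^2)\,dA$. By local elliptic estimates, this norm also controls $\nabla f$. We claim that
$$\|f\|_{\mathcal K_1}\le C|f|_0,\qquad\|f\|_{\mathcal K_\rho}\le C|f|_{-1},\qquad\|\rho f\|_{\mathcal K_\rho}\le C|f|_1.\tag{5.2}$$

By Berezin's formula [20], at the spectral value $-\Delta=\frac14+\lambda^2$ the kernel $K^m$ acts on $L^2(dA)$ as the multiplier $4\pi|\Gamma_{\rm E}(m-\frac12+i\lambda)|^2/\Gamma_{\rm E}(m)^2$, where $\Gamma_{\rm E}$ is Euler's function. This is at least $c/m$ for $m\ge1+\lambda^2$. So the multiplier of $\mathcal K_1$ is at least $c(1+\lambda^2)^{-2}$, which proves the first bound.

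For the second, let $g_u(z)=(1-|u|^2)^{3/2}(1-\bar uz)^{-2}$. Near $u$, $|g_u|^2$ is of order $\rho(u)$. As kernels,
$$\int g_u(z)\overline{g_u(w)}\,dA(u)=4\pi\sum_{k\ge0}\frac{k+1}{k+2}(z\bar w)^k\le4\pi\Pi .$$
Let $\eta_u$ be the mollifier centered at $u$, so that $f=\int g_u\,(\eta_uf/g_u)\,dA(u)$. Then
$$|\mu(f)|^2\le\int\|\eta_uf/g_u\|_{\mathcal K_1}^2dA(u)\int\mathcal K_1[g_u\mu]\,dA(u)\le C|f|_{-1}^2\,(\Pi\mathcal K_1)[\mu].$$
This proves the second bound, and the third follows from it.

We also need potentials of sources $\xi$ supported in $\Omega_t$. For $k=G$ or $k=1-e^{-\Gamma G}$, we claim that, as a function on $B_t$,
$$\Big\|\int k(\cdot,u)\xi(u)\,dA(u)\Big\|_{\mathcal K_\rho}\le C\|\xi\|_{2,t}.\tag{5.3}$$
The angular average of $K(z,u)$ is at most $1-|u|^2$. Hence, for $u\in\Omega_t$ and any $z$,
$$\int_{\Omega_t}K(z,\cdot)\,dA\le C,\qquad\int_{B_{t+1}}K(\cdot,u)\,dA\le C.\tag{5.4}$$
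Away from the diagonal, $k$ is a multiple of $K$ plus $O(K^2)$. By (5.1),
$$K(z,u)=\frac{2\Pi(z,u)}{\rho(u)}-\frac{\rho(z)}{\rho(u)}K(z,u).$$
The first term gives a function of squared $\Pi$-norm at most $Ce^{-t}\iint K|\xi||\xi|\le C\|\xi\|_{2,t}^2$.

The rest of $k$, together with its Laplacian, is $O(e^{-t}\rho(z)K)$. The only exception is a singular part near the diagonal, which acts boundedly on $L^2$. We cut this rest off outside $B_{t+1}$. Schur's test with (5.4) then bounds its contribution to $|\cdot|_{-1}$ by $C\|\xi\|_{2,t}$, which proves (5.3).

### 5.2 Dependence on the boundary condition

A *boundary condition* on $B_t$ is a function $\ell$ with $\Delta\ell=-\alpha$ there. It is *$\Lambda$-admissible* if $\|\ell\|_{8,t}+\|e^\ell\|_{4,t}\le\Lambda$. Let $\langle\cdot\rangle_\ell$ be the gas in $B_t$ with activity $e^\ell dA$ and pair factor $e^{-\Gamma G}$. Its field $\psi=\ell-\Gamma\sum_jG(\cdot,z_j)$ satisfies (4.9) and (4.10) in $B_t$.

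Let $J$ be a continuous function of the particles in $B_{t-1}$. Let $F$ be a smooth function, bounded with all its derivatives, of finitely many integrals $\int\psi\varphi_i\,dA$ with $\varphi_i\in C_c^\infty$. We claim that, for $\Lambda$-admissible $\ell,\ell'$ and all large $t$,
$$|\langle J\rangle_{\ell'}-\langle J\rangle_\ell|\le C_\Lambda\sup_X|DJ|_1,\tag{5.5}$$
$$|\langle F\rangle_{\ell'}-\langle F\rangle_\ell|\le C_{\Lambda,F}\,\|\ell'-\ell\|_{1,t}^{1/7}.\tag{5.6}$$

Interpolate linearly between $\ell$ and $\ell'$, which preserves admissibility. The derivative of $\langle J\rangle$ is ${\rm Cov}(J,\sum_jg(z_j))$, where $g=\ell'-\ell$ is harmonic. Let $\chi$ equal 1 on $B_{t-2/3}$ and vanish off $B_{t-1/3}$. By (4.10), the derivative equals ${\rm Cov}(J,J')$ with
$$J'=\sum_j(\chi g)(z_j)+\int(1-\chi)\,g\,e^\psi\,dA.$$
The function $\chi g$ is the $G$-potential of $-\Delta(\chi g)/2\pi$. So $DJ'$ is a sum of two potentials of the type (5.3). Since $\psi\le\ell$, Hölder's inequality gives
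$$\|DJ'\|_{\mathcal K_\rho}\le C_\Lambda\|g\|_{4,t}\le C_\Lambda\|g\|_{1,t}^{1/7}.$$
Now (5.5) follows from (3.1) and (5.2).

For $F$, the function $\rho DF$ is smooth on the closed unit disc, uniformly in $X$. It is the sum of a harmonic function of bounded $\Pi$-norm and a remainder of bounded norm $|\cdot|_{-1}$. So (3.1) applies again.

Two further terms occur for $F$. Its explicit dependence on $\ell$ gives $O(\|g\|_{1,t})$. The use of (4.10) gives $\int(1-\chi)g\langle e^\psi DF\rangle dA$, which is at most $C_{\Lambda,F}\|g\|_{4,t}$ in modulus. This proves (5.6).

### 5.3 Uniform bounds

• Suppose that (4.9)–(4.11) hold on $B_{t+2}$, and put $\ell_t=\psi+\Gamma\sum_{z_j\in B_t}G(\cdot,z_j)$. Iterating (4.10) shows that the conditional law in $B_t$ given $\ell_t$ is $\langle\cdot\rangle_{\ell_t}$ [14]. We claim that
$${\rm Prob}(\ell_t\text{ is not }\Lambda\text{-admissible})\le C/\Lambda,\tag{5.7}$$
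where $C$ depends only on the bounds (4.11).

Indeed, for $z\in\Omega_t$, the submean inequality gives
$$\eta*\psi-\Gamma\sum_j(G-\eta*G)(z,z_j)\le\ell_t(z)\le\eta*\psi+C+C\int_{B_{t+1}}K(z,u)N_u\,dA(u).$$
The right-hand side has bounded exponential moments by (4.11) and (5.4). The left-hand side has bounded moments of all orders. This is because its sum has at most $N_z$ terms, the singularity is logarithmic, and the density $\langle e^\psi\rangle$ is bounded.

• Fix $M$ and $\Lambda$, and let $\ell$ be $\Lambda$-admissible on $B_R$. Put $m=\langle\psi\rangle_\ell$ and $a=\langle e^\psi\rangle_\ell$. We claim that, for large $R$,
$$|m|\le C,\qquad c\le a\le C\qquad\text{on }B_M,\tag{5.8}$$
with constants independent of $M$ and $\Lambda$. By (3.2) and (5.2), the bounds (4.11) then hold there with such constants too.

We have $\Delta m=2\pi\Gamma a-\alpha\ge2\pi\Gamma e^m-\alpha$. A function satisfying this inequality on a disc is bounded above at the center by a constant depending only on the radius [15]. Also, $\psi\le\eta*\psi+C$ and (3.2) give $a\le Ce^{\eta*m}$. So $a\le C$ on $B_{R-1/4}$. Then $\Delta m$ is bounded there, and $a\le Ce^m$ on $B_{R-1/2}$.

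For a suitable constant $C_0$, the function $\omega=\max(-m-C_0,0)$ is therefore subharmonic on $B_{R-1/2}$ and satisfies $\Delta\omega^2\ge\alpha\omega$. From $m=\ell-\Gamma\int Ga\,dA$, the bound $a\le C+e^\ell1_{\Omega_R}$ and (5.4), we get $\|m\|_{2,R}\le C_\Lambda$. So the mean of $\omega^2$ is at most $C_\Lambda$ on some circle of radius in $[R-1,R-\frac12]$.

Green's formula in that circle and the submean inequality give $(R-M-2)\,\omega(z)\le C_{\Lambda,M}$ for $z\in B_M$. Together with $a\ge e^m$, this proves (5.8).

### 5.4 Averaging over scales

Fix $F$. Let $\langle\cdot\rangle_0$ and $\langle\cdot\rangle_1$ belong to two $\Lambda$-admissible boundary conditions on $B_R$. We show that $\langle F\rangle_1-\langle F\rangle_0\to0$ uniformly as $R\to\infty$. The idea is to represent $F$ on each of $M$ rings, because an average over $M$ rings has $|DJ|_1=O(M^{-1/2})$. Below, $L$ and $M$ are fixed, and $R$ is so large that (5.8) holds wherever it is used.

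Let $\eta_L$ be a mollifier of size $O(e^{-L})$ supported at distances between $L$ and $L+1$. The kernel $G_L=G-\eta_L*G$ is nonnegative and has range $L+1$. By (4.9),
$$\psi=\eta_L*\psi+\phi,\qquad\phi=c_L-\Gamma\sum_jG_L(\cdot,z_j),$$
where $c_L$ is a constant. The means $e_i=\langle\eta_L*\psi\rangle_i$ and their Laplacians are bounded by (5.8). Since $|\eta_L*G|_0^2=O(e^{-L})$, (3.2) shows that $\eta_L*\psi-e_i$ is sub-Gaussian with variance $O(e^{-L})$. Hence the densities satisfy
$$a_i=e^{e_i}\langle e^\phi\rangle_i+O(e^{-L/2}).\tag{5.9}$$

• *The mean potentials agree on most rings.* Let $\chi$ cut off smoothly between $B_M$ and $B_{M+1}$, and put
$$f=\frac{\chi\,(e_1-e_0)}{M\rho},\qquad J=\sum_jf(z_j)-\int fe^{e_0+\phi}\,dA.$$
Both $DJ$ and $\Delta DJ$ are bounded by $C_L/(M\rho)$ and vanish off $B_{M+L+2}$. So $|DJ|_1\le C_LM^{-1/2}$. By (5.9),
$$\langle J\rangle_0=O(e^{-L/2}),\qquad\langle J\rangle_1=\int fa_1(1-e^{e_0-e_1})\,dA+O(e^{-L/2}).$$
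Thus (5.5) and (5.8) give
$$\frac1M\sum_{t=1}^M\|e_1-e_0\|_{2,t}^2\le Ce^{-L/2}+C_{\Lambda,L}M^{-1/2}.\tag{5.10}$$

• *The boundary conditions are almost local.* For $z\in\Omega_t$,
$$\ell_t(z)=\eta_L*\psi(z)+c_L+\Gamma\sum_j\big[G(z,z_j)1_{z_j\in B_t}-G_L(z,z_j)\big].$$
A circle of radius $r$ about $z$ meets $B_t$ in length $O(e^{r/2})$, while $G=O(e^{-r})$ on it. So we may truncate and mollify the kernel in brackets with an error at most $e^{-L}$ in $L^1(dA(u))$. The resulting kernel $k_t(z,u)$ has its range, its size and its first two $u$-derivatives bounded by $C_L$, uniformly in $t$.

Put $Y_t=e_0+c_L+\Gamma\sum_jk_t(\cdot,z_j)$. Then
$$\langle\|\ell_t-Y_t\|_{1,t}\rangle_i\le Ce^{-L/2}+\|e_1-e_0\|_{1,t}\equiv\epsilon_t.\tag{5.11}$$

• *Representation of $F$.* Fix $\Lambda'$ and $\delta>0$. The map $\ell\mapsto\langle F\rangle_\ell$, defined on $\Lambda'$-admissible $\ell$, extends to a bounded function on $L^2(\Omega_t)$ with the same Hölder bound (5.6).

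We use the theorem of Lasry and Lions [11]. It states that a bounded uniformly continuous function on a Hilbert space lies within $\delta$ of a function with bounded Lipschitz gradient. The bounds depend only on $\delta$, the supremum and the modulus of continuity. Call this approximation $F_t$. Since $\langle F\rangle_i=\langle\langle F\rangle_{\ell_t}\rangle_i$, Eqs. (5.7) and (5.11) give
$$|\langle F\rangle_i-\langle F_t(Y_t)\rangle_i|\le C_F/\Lambda'+\delta+C_{\Lambda',F}\,\epsilon_t^{1/7}.\tag{5.12}$$

Let $\xi$ be the gradient of $F_t$ at $Y_t$, so that $\|\xi\|_{2,t}$ is bounded. Adding a particle at $u$ changes $Y_t$ by $\Gamma k_t(\cdot,u)$. This vector and its first two $u$-derivatives have squared norm $O(e^{-t})$. By Taylor's formula, $D_uF_t(Y_t)$ and its first two derivatives are bounded by
$$C'e^{-t}\Big(1+\int_{z\in\Omega_t,\ {\rm dist}(z,u)\le C_L}|\xi(z)|\,dA(z)\Big),$$
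where $C'$ is independent of $t$, $M$ and $R$. They vanish farther than $C_L$ from $\Omega_t$. Hence $|DF_t(Y_t)|_1$ is bounded, and the supports for different integers $t$ have bounded overlap.

The average $J$ of $F_t(Y_t)$ over the integers $M/2\le t\le M$ therefore has $|DJ|_1=O(M^{-1/2})$. Apply (5.5) to $J$, and combine the result with (5.10) and (5.12). Let $R\to\infty$, then $M\to\infty$, then $L\to\infty$, and finally $\delta\to0$ and $\Lambda'\to\infty$. This gives $\langle F\rangle_1-\langle F\rangle_0\to0$.

By (5.7), all tempered Gibbs states therefore agree on every $F$, so they coincide. Conditions (4.9)–(4.11) are preserved by isometries. Hence *the tempered Gibbs state is invariant under all isometries of the pseudosphere.*

## 6 Density profile and pressure

### 6.1 Thermodynamic limit

We return to the strip and prove Theorem 1. In the invariant state $\langle\psi\rangle$ is constant, so (4.9) gives
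$$n(x)=\frac\alpha{2\pi\Gamma\sin^2x}.\tag{6.1}$$
Here and below, the conditioning of Sect. 4.4 is removed by dominated convergence.

Average (2.4) against a smooth bump inside the strip. By (4.4), whose right-hand side is now bounded in $L^2$, we may pass to the limit. According to (4.12),
$$E=\frac2\Gamma\partial\psi-\frac\alpha\Gamma\cot x+2\partial\mathcal G .$$

The terms of $T$ linear in $\mathcal G$ have zero mean, by independence. The other terms containing $\psi$ are combinations of
$$\partial\psi\qquad\text{and}\qquad\frac2\Gamma(\partial\psi)^2+\nabla_z\nabla_z\psi,$$
where $\nabla_z$ is the covariant derivative. Both have only simple poles and are integrable. A rotation by $\theta$ about $z$ multiplies them by $e^{i\theta}$ and $e^{2i\theta}$, so their means vanish.

Finally, $\partial_z\partial_wH=-1/24$ at $w=z$, which gives $\langle(2\partial\mathcal G)^2\rangle=1/(6\Gamma)$. Therefore
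$$\langle T\rangle=\frac{\alpha^2}{\Gamma^2}\cot^2x+\frac\alpha{2\Gamma\sin^2x}+\frac1{6\Gamma}.$$
We insert this and (6.1) into (2.4). The dependence on $x$ cancels because $\alpha+\Gamma/2=2$, and $\beta P_N\to\alpha^2/(4\pi\Gamma)-1/(24\pi)$.

The limits do not depend on the subsequence. Restoring the unit of length, we obtain (1.2) and
$$d^2\beta P_N\to\frac{\pi(4-\Gamma)^2}{16\Gamma}-\frac\pi{24},\tag{6.2}$$
which is (1.1). ∎

The first term of (6.2) is the repulsion due to the counterions in the gap. The second is the thermal Casimir attraction of two ideal conductors (cf. [6]). At $\Gamma=2$ the sum is $\pi/12$, and (1.2) agrees with the free-fermion profile of [16]. As $\Gamma\to0$ the sum approaches the PB value $\pi/\Gamma$.

### 6.2 Finite numbers of particles

To prove Theorem 2 we use the Laplace transform in $d$, as was done for the 1D gas in [19]. Here $\Gamma>0$ is arbitrary. Put $M=\sigma W$, $\gamma=\Gamma/2$ and $u=\pi d/W$.

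Order the particles by their $x$-coordinates. Let $t_0,\dots,t_N$ be the successive gaps in units of $W/\pi$, including the two gaps at the walls. Then (2.1) equals
$$e^{-\Gamma\sum_i(i-M)^2t_i}\,\Big|\prod_{j<k}(1-r_j\cdots r_{k-1})^\gamma\Big|^2,\qquad r_j=e^{-2\pi(z_{j+1}-z_j)/W}.$$
Expand the product as an absolutely convergent series $\sum_\kappa c_\kappa\prod_ir_i^{\kappa_i}$, and integrate over the $y_j$. The Laplace transform of $Z_N$ in $u$ is a positive multiple of
$$\sum_\kappa c_\kappa^2\prod_{i=0}^N\frac1{p+\Gamma(i-M)^2+4\kappa_i},\qquad\kappa_0=\kappa_N=0.\tag{6.3}$$
This function is meromorphic and is $O(|p|^{-N-1})$ in vertical strips. Its rightmost poles therefore determine the asymptotics of $Z_N$ and $\partial_uZ_N$.

If $M$ is not an integer, the leading pole is $p=-\Gamma\,{\rm dist}(M,\mathbb Z)^2$. This gives the last statement of the theorem.

If $M$ is an integer, the simple pole at $p=0$ gives a positive limit of $Z_N$. The pressure is eventually negative if the next pole has a positive leading coefficient, and eventually positive if that coefficient is negative.

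• For $\Gamma>4$, the next pole is a simple one at $p=-4$, coming from $\kappa_M=1$. All other factors are positive there, so the residue is positive.

• For $\Gamma=4$, there is a triple pole at $p=-4$, coming from $\kappa_M=1$ and $\kappa_{M\pm1}=0$. Its coefficient is again positive.

• For $\Gamma<4$, the terms with $\kappa_{M\pm1}=0$ have a double pole at $p=-\Gamma$. Setting $r_{M\pm1}=0$ splits off the factor $(1-r_M)^\gamma$. So the coefficient is a positive multiple of
$$\sum_{k\ge0}\binom\gamma k^2\frac1{2k-\gamma}=-\frac1\gamma+\frac{\gamma^2}{2-\gamma}+\cdots.$$
For $1<\gamma<2$, the first two terms have a positive sum and the others are positive. For $\gamma<1$ we have $\sum_{k\ge1}\binom\gamma k^2\le\gamma\sum_{k\ge1}|\binom\gamma k|=\gamma$. The series is then at most $-1/\gamma+\gamma/(2-\gamma)<0$.

• For $\Gamma=2$, the free-fermion solution [16] gives $Z_N\propto\prod_{j=0}^{N-1}(1-e^{-4u|j-M+1/2|})$, which increases with $u$. ∎

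## 7 Conclusion

We have found the large-distance pressure and density profile of 2D counterions between like-charged walls, in the thermodynamic limit and for every $0<\Gamma<4$. Neither depends on the positive wall charge densities. The force changes from repulsive to attractive at $\Gamma=8/3$, inside the interval conjectured in [16].

At fixed $N$ with integer wall charges, the change occurs at $\Gamma=2$ instead. Finite cylinders at $d\gg W$ therefore do not give the sign of the force between infinite walls when $2<\Gamma<8/3$.

Three questions remain open. At $\Gamma=8/3$ the amplitude (1.1) vanishes, and we have not determined the next term. For $2<\Gamma<8/3$, attraction at intermediate distances is not excluded. For $\Gamma\ge4$ our results cover every finite $N$ but not the thermodynamic limit, because the kernel bounds of Sects. 3.2 and 5.1 fail there. Since (6.2) tends to $-\pi/24$ as $\Gamma\to4$, we conjecture that this value persists for symmetric walls at all larger couplings.

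## References

1. Affleck, I.: Universal term in the free energy at a critical point and the conformal anomaly. Phys. Rev. Lett. **56**, 746 (1986)
2. Blöte, H.W.J., Cardy, J.L., Nightingale, M.P.: Conformal invariance, the central charge, and universal finite-size amplitudes at criticality. Phys. Rev. Lett. **56**, 742 (1986)
3. Boudou, A.-S., Caputo, P., Dai Pra, P., Posta, G.: Spectral gap estimates for interacting particle systems via a Bochner-type identity. J. Funct. Anal. **232**, 222 (2006)
4. Georgii, H.-O.: Canonical Gibbs Measures. Lecture Notes in Mathematics 760. Springer, Berlin (1979)
5. Helffer, B., Sjöstrand, J.: On the correlation for Kac-like models in the convex case. J. Stat. Phys. **74**, 349 (1994)
6. Jancovici, B., Téllez, G.: Coulomb systems seen as critical systems: Ideal conductor boundaries. J. Stat. Phys. **82**, 609 (1996)
7. Jancovici, B., Téllez, G.: Two-dimensional Coulomb systems on a surface of constant negative curvature. J. Stat. Phys. **91**, 953 (1998)
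8. Johansson, K.: On fluctuations of eigenvalues of random Hermitian matrices. Duke Math. J. **91**, 151 (1998)
9. Johansson, K., Viklund, F.: Coulomb gas and the Grunsky operator on a Jordan domain with corners. arXiv:2309.00308
10. Kondratiev, Yu., Kuna, T., Ohlerich, N.: Spectral gap for Glauber type dynamics for a special class of potentials. Electron. J. Probab. **18** (2013)
11. Lasry, J.-M., Lions, P.-L.: A remark on regularization in Hilbert spaces. Israel J. Math. **55**, 257 (1986)
12. Levin, Y.: Electrostatic correlations: from plasma to biology. Rep. Prog. Phys. **65**, 1577 (2002)
13. Li, T.: Logarithmic corner corrections in a two-dimensional Coulomb gas. arXiv:2612.47908
14. Nguyen, X.X., Zessin, H.: Integral and differential characterizations of the Gibbs process. Math. Nachr. **88**, 105 (1979)
15. Osserman, R.: On the inequality $\Delta u\ge f(u)$. Pacific J. Math. **7**, 1641 (1957)
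16. Šamaj, L.: Attraction of like-charged walls with counterions only: Exact results for the 2D cylinder geometry. arXiv:2011.11367 (2020)
17. Šamaj, L., Trizac, E.: Counter-ions at charged walls: Two-dimensional systems. Eur. Phys. J. E **34**, 20 (2011)
18. Šamaj, L., Trizac, E.: Counter-ions between or at asymmetrically charged walls: 2D free-fermion point. J. Stat. Phys. **156**, 932 (2014)
19. Téllez, G., Trizac, E.: Screening like charges in one-dimensional Coulomb systems: Exact results. Phys. Rev. E **92**, 042134 (2015)
20. Unterberger, A., Upmeier, H.: The Berezin transform and invariant differential operators. Commun. Math. Phys. **164**, 563 (1994)
21. Zabrodin, A., Wiegmann, P.: Large-$N$ expansion for the 2D Dyson gas. J. Phys. A **39**, 8933 (2006)
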